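\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for the Last Success Problem with Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the last success problem, a player watches independent Bernoulli trials and tries to stop on the final success. Yoshinaga and Kawase showed that one sample of each trial suffices for a deterministic policy to win with the optimal probability $1/4$, provided that the odds sum to at least $(\sqrt3-1)/2$. Their proof classifies the outcomes into sixteen cases. We prove the same theorem, including its bound for smaller sums of odds, by expanding two squares and telescoping. We also give a short proof of their theorem for $m$ samples, which reduces the additive loss from $O(m^{-1/4})$ to $1/(2\sqrt m)$.
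\end{abstract}

\section{Introduction}
Suppose that you are cycling along a mountain road and want to fill your bottle at the last running spring before the pass. Some springs are dry, you find out only on reaching them, and you will not turn back. If you have ridden the road once before, how should you use what you saw?

This is the \emph{last success problem}: $n$ independent Bernoulli trials are revealed in order, and we \emph{win} if we stop on the last one that succeeds. The problem goes back to Hill and Krengel~\cite{HK92}. For known success probabilities $p_1,\dots,p_n$, Bruss~\cite{B00,B03} found an optimal policy and showed that it wins with probability at least $1/e$ whenever the \emph{odds} $p_i/(1-p_i)$ sum to at least $1$.

We consider the version in which the probabilities are hidden and the player receives $m$ samples of each trial. For $m=1$, Nuti and Vondr\'ak~\cite{NV23} proved that no policy can guarantee more than $1/4$, even if a success is certain. Yoshinaga and Kawase~\cite{YK24} matched this bound with the deterministic \emph{after the second last success (ASLS)} policy. Their main theorem says that ASLS wins with probability at least $1/4$ once the odds sum to $(\sqrt3-1)/2$, and it gives an explicit bound for smaller sums. They also showed that $m$ samples bring the guarantee to within $O(m^{-1/4})$ of the one for known probabilities.

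\paragraph*{Our Contributions}
We give a short proof of the single sample theorem in full (Theorem~\ref{thm:single}). The original proof adds two virtual trials and sorts the relative positions of four successes into sixteen cases. It then relates their probabilities by symmetry, a swapping argument and direct computations, and treats $p_i=1$ by continuity. Our proof instead conditions on the samples. This leaves one sum, which telescopes against the potential
\[
\Pr[\text{at most one success remains}]^2+\Pr[\text{exactly one success remains}]^2
\]
up to nonnegative terms. The calculation is an identity, so it also yields the exact worst case of ASLS below $(\sqrt3-1)/2$ (Proposition~\ref{prop:exact}).

For $m$ samples, we prove that a deterministic policy loses at most $1/(2\sqrt m)$ (Theorem~\ref{thm:multi}). The policy is that of~\cite{YK24} with its safety margin set to zero. The original analysis uses a martingale, Doob's inequality and Hoeffding's inequality. Ours needs only the mean and variance of a uniform order statistic. None of our proofs invokes a result from the cited papers.

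\subsection{Related work}
The closest work is~\cite{YK24}, to which the policies and the original theorems are due. Our proof passes through the same intermediate bound as theirs, namely~\eqref{eq:bound} below, and the two squares that we discard are the slack in two of their inequalities. What is new is the direct derivation of that bound. We know of no earlier simplification of their proof.

Nuti and Vondr\'ak~\cite{NV23} have a very short symmetry argument that gives $1/4$ for selecting the maximum of independent values from one sample each. It does not prove Theorem~\ref{thm:single}. When transferred to Bernoulli trials, it concerns a different, randomized policy, and it counts a sequence with no success as a win. That policy needs the odds to sum to $1/2$ in order to guarantee $1/4$~\cite{YK24}.

For known distributions, Esfandiari et al.~\cite{EHLM20} select the maximum with probability $1/e$ using a single quantile threshold. The multiple sample policy can be seen as an empirical version of such a rule. Using an order statistic of the samples as a threshold is standard in prophet inequalities~\cite{RWW20,E24}. A different model, with identical trials whose unknown probability is learned online, is studied by Bruss and Louchard~\cite{BL09} and by Paindaveine~\cite{P26}.

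\section{Preliminaries}
\subsection{Model}
Write $[n]=\{1,\dots,n\}$. An instance consists of independent variables $X_1,\dots,X_n\in\{0,1\}$ with unknown \emph{success} probabilities $p_i=\Pr[X_i=1]\in[0,1]$. The player first sees $m$ \emph{sample sequences}, which are independent copies of $(X_1,\dots,X_n)$. The $X_i$ are then revealed in order, and the player may stop once. Stopping at $i$ wins if $X_i=1$ and $X_k=0$ for all $k>i$. Every other outcome loses, including the one with no success.

Let $r_i=p_i/(1-p_i)$, with $r_i=\infty$ if $p_i=1$. Following~\cite{YK24}, the \emph{$(m,R)$-last success problem} consists of all instances, of any length, with $m$ sample sequences and $\sum_i r_i\ge R$. A policy \emph{guarantees} $c$ if it wins with probability at least $c$ on each of them.

\subsection{Basic observations}
For $i\in[n+1]$, define
\[
Q_i=\Pr\Big[\sum_{k=i}^nX_k=0\Big],\qquad
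S_i=\Pr\Big[\sum_{k=i}^nX_k=1\Big],\qquad
R_i=\sum_{k=i}^n r_k .
\]
Thus $Q_{n+1}=1$ and $S_{n+1}=R_{n+1}=0$. Conditioning on $X_i$ gives
\begin{equation}\label{eq:rec}
Q_i=(1-p_i)Q_{i+1},\qquad S_i=(1-p_i)S_{i+1}+p_iQ_{i+1}.
\end{equation}
If $Q_i>0$, we also have the standard relations
\begin{equation}\label{eq:odds}
S_i=Q_iR_i,\qquad e^{-R_i}\le Q_i\le \frac1{1+R_i}.
\end{equation}
Indeed, $k$ is the only success among $i,\dots,n$ with probability $Q_ir_k$, and $1/Q_i=\prod_{k=i}^n(1+r_k)$ lies between $1+R_i$ and $e^{R_i}$.

Both policies below compute a \emph{threshold} $\tau\in[n]$ from the samples and stop on the first success at or after $\tau$. Such a policy wins exactly when $X_\tau,\dots,X_n$ contain one success. Since the samples are independent of the trials, its winning probability is $\E[S_\tau]$.

\section{Single sample model}
Let $m=1$. The ASLS policy sets $\tau=i+1$ if the second last success of the sample sequence is at index $i$. It sets $\tau=1$ if the sample sequence has at most one success. Let $\rho=(\sqrt3-1)/2$ be the positive root of $2x^2+2x-1$.

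\subsection{A telescoping proof}
\begin{thm}[Yoshinaga and Kawase~\cite{YK24}]\label{thm:single}
In the $(1,R)$-last success problem, ASLS guarantees $1/4$ for $R\ge\rho$, and it guarantees $f(R)=\frac{R(4+3R)}{4(1+R)^2}$ for $0\le R\le\rho$.
\end{thm}
\begin{proof}
The second last sample success is at $i$ with probability $p_iS_{i+1}$, and there is at most one sample success with probability $Q_1+S_1$. Hence the winning probability is
\begin{equation}\label{eq:W}
W=(Q_1+S_1)S_1+\sum_{i=1}^n p_iS_{i+1}^2 .
\end{equation}
Put $\Phi_i=(Q_i+S_i)^2+S_i^2$. Abbreviating $(p_i,Q_{i+1},S_{i+1})$ to $(p,Q,S)$, we get from~\eqref{eq:rec} that
\[
\Phi_i=\big(Q+S-pS\big)^2+\big(S+p(Q-S)\big)^2=\Phi_{i+1}-4pS^2+\Delta_i,
\]
where $\Delta_i=p^2\big(S^2+(Q-S)^2\big)\ge0$. Summing over $i$ and using $\Phi_{n+1}=1$ gives $4\sum_ip_iS_{i+1}^2=1-\Phi_1+\sum_i\Delta_i$. So~\eqref{eq:W} becomes
\begin{equation}\label{eq:identity}
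4W=1+2S_1^2+2Q_1S_1-Q_1^2+\sum_{i=1}^n\Delta_i .
\end{equation}

If $Q_1=0$, this shows that $W\ge1/4$. Otherwise $S_1=Q_1R_1$, and
\begin{equation}\label{eq:bound}
4W\ge 1+Q_1^2\,(2R_1^2+2R_1-1).
\end{equation}
For $R_1\ge\rho$, the right-hand side is at least $1$. For $R_1<\rho$, the last factor is negative, so $Q_1\le1/(1+R_1)$ gives
\[
4W\ge1+\frac{2R_1^2+2R_1-1}{(1+R_1)^2}=4f(R_1).
\]
The theorem follows because $R_1\ge R$, the function $4f(x)=3-\frac2{1+x}-\frac1{(1+x)^2}$ is increasing, and $f(\rho)=1/4$.
\end{proof}

\subsection{The exact guarantee}
The proof of Theorem~\ref{thm:single} is complete. As a by-product, keeping the terms $\Delta_i$ shows that $\rho$ cannot be lowered for ASLS and determines its worst case below $\rho$.

\begin{prop}\label{prop:exact}
For $0\le R\le\rho$, the largest value that ASLS guarantees in the $(1,R)$-last success problem is $h(R)=\frac14\big(1-(1-2R-2R^2)e^{-2R}\big)$.
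\end{prop}
\begin{proof}
We have $h'(x)=(1-x^2)e^{-2x}>0$ on $[0,\rho]$ and $h(\rho)=1/4$. By Theorem~\ref{thm:single}, the lower bound therefore reduces to showing $W\ge h(R_1)$ when $R_1<\rho$. Let $\gamma=1-2R_1-2R_1^2>0$ and $s=\sum_ir_i^2<1$. By~\eqref{eq:odds} and $p_iQ_{i+1}=r_iQ_i$,
\[
\Delta_i=r_i^2Q_i^2\,(1-2R_{i+1}+2R_{i+1}^2)\ge\gamma\, r_i^2Q_1^2 .
\]
Also, $\ln(1+r)\ge r-r^2/2$ gives $Q_1^2\le e^{-2R_1+s}$. Since $(1-s)e^s\le1$, identity~\eqref{eq:identity} yields
\[
4W\ge1-\gamma Q_1^2(1-s)\ge1-\gamma e^{-2R_1}=4h(R_1).
\]
Conversely, take $r_1=\dots=r_n=R/n$ and let $n\to\infty$. Then $Q_1\to e^{-R}$, $S_1\to Re^{-R}$ and $\sum_i\Delta_i\le2R^2/n\to0$. Thus $W\to h(R)$ by~\eqref{eq:identity}.
\end{proof}

\section{Multiple sample model}
Define $\OPT(R)=Re^{-R}$ for $R\le1$ and $\OPT(R)=1/e$ for $R\ge1$. This is the best guarantee when the probabilities are known~\cite{B00,B03}. The following theorem strengthens the bound $\OPT(R)-O(m^{-1/4})$ of~\cite{YK24}.

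\begin{thm}\label{thm:multi}
For all $m\ge1$ and $R\ge0$, a deterministic policy guarantees $\OPT(R)-\frac1{2\sqrt m}$ in the $(m,R)$-last success problem.
\end{thm}

Let $L_j$ be the index of the last success in the $j$th sample sequence, with $L_j=1$ if there is none. The policy takes $\tau$ to be the $k$th smallest of $L_1,\dots,L_m$, where $k=\lceil m/e\rceil$.

Since $\Pr[L_j\le i]=Q_{i+1}$ for $i\in[n]$, the quantile function of $L_j$ is
\[
g(u)=\min\{i\in[n]\mid Q_{i+1}\ge u\}\qquad(0<u<1).
\]
We first bound the cost of using the wrong quantile. The lemma is a variant of a threshold estimate in~\cite{YK24}. It allows errors on both sides of $1/e$ and covers every $R$.

\begin{lemma}\label{lem:quantile}
If $R_1\ge R$, then $S_{g(u)}\ge\OPT(R)-|u-1/e|$ for every $u\in(0,1)$.
\end{lemma}
\begin{proof}
Let $i=g(u)$, so that $Q_{i+1}\ge u>0$. Both $u$ and $\OPT(R)$ are at least the claimed bound.

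If $Q_i\ge u$, then $i=1$ by minimality. By~\eqref{eq:odds}, $S_1=Q_1R_1$. This is at least $u$ when $R_1\ge1$, and at least $R_1e^{-R_1}\ge\OPT(R)$ when $R_1<1$.

If $Q_i<u$, put $x=1-R_{i+1}\le1$. Equations~\eqref{eq:rec} and~\eqref{eq:odds} give $S_i=Q_{i+1}-xQ_i$, which is at least $u$ when $x\le0$. When $x>0$, we use $Q_{i+1}\ge e^{x-1}\ge(1+x)/e$ to get
\[
S_i\ge\frac1e-x\Big(u-\frac1e\Big)\ge\OPT(R)-\Big|u-\frac1e\Big|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We may generate the $L_j$ as $g(U_j)$, where $U_1,\dots,U_m$ are independent and uniform on $(0,1)$. As $g$ is nondecreasing, $\tau=g(U)$, where $U$ is the $k$th smallest $U_j$. By Lemma~\ref{lem:quantile}, the policy wins with probability at least $\OPT(R)-\E|U-1/e|$.

The variable $U$ has the $\mathrm{Beta}(k,m+1-k)$ distribution, with mean $\mu=k/(m+1)$ and variance $\mu(1-\mu)/(m+2)$. The choice of $k$ gives $|\mu-1/e|\le(1-1/e)/(m+1)$. Since $(1-1/e)^2<1/2$ and $(m+1)^2>m(m+2)$, we obtain
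\[
\big(\E|U-1/e|\big)^2\le\E\big[(U-1/e)^2\big]\le\frac1{4(m+2)}+\frac1{2m(m+2)}=\frac1{4m}.\qedhere
\]
\end{proof}

In particular, for $R\ge1$ and any $n$, a guarantee of $1/e-\epsilon$ needs only $\lceil1/(4\epsilon^2)\rceil$ samples of each trial.

\begin{thebibliography}{10}
\bibitem{B00} F.~T. Bruss. Sum the odds to one and stop. \emph{Annals of Probability}, 28(3):1384--1391, 2000.

\bibitem{B03} F.~T. Bruss. A note on bounds for the odds theorem of optimal stopping. \emph{Annals of Probability}, 31(4):1859--1861, 2003.

\bibitem{BL09} F.~T. Bruss and G.~Louchard. The odds algorithm based on sequential updating and its performance. \emph{Advances in Applied Probability}, 41(1):131--153, 2009.

\bibitem{EHLM20} H.~Esfandiari, M.~HajiAghayi, B.~Lucier, and M.~Mitzenmacher. Prophets, secretaries, and maximizing the probability of choosing the best. In \emph{AISTATS}, 2020. arXiv:1910.03798.

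\bibitem{E24} T.~Ezra. Prophet inequality from samples: Is the more the merrier? arXiv:2409.00559, 2024.

\bibitem{HK92} T.~P. Hill and U.~Krengel. A prophet inequality related to the secretary problem. \emph{Contemporary Mathematics}, 125:209--215, 1992.

\bibitem{NV23} P.~Nuti and J.~Vondr\'ak. Secretary problems: The power of a single sample. In \emph{SODA}, 2023. arXiv:2208.09159.

\bibitem{P26} D.~Paindaveine. Stopping on the last success with unknown odds: asymptotic minimax optimality of the plug-in rule. arXiv:2604.07183, 2026.

\bibitem{RWW20} A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020.

\bibitem{YK24} T.~Yoshinaga and Y.~Kawase. The last success problem with samples. In \emph{ESA}, LIPIcs 308, Article 105, 2024. arXiv:2308.09356.
\end{thebibliography}
\end{document}
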